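\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\eps}{\varepsilon}
\def\P{\mathbb P}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\artanh}{artanh}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{que}[thm]{Question}

\title{How far from bipartite are random regular triangle-free graphs?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every $d\to\infty$, we determine asymptotically how many edges must be deleted to make a random $d$-regular triangle-free graph of even order $n$ bipartite. The proportion of such edges jumps from $1/2$ to about $0.026$ at $d=c_*\sqrt n$, for an explicit constant $c_*\approx1.420$. It then follows an explicit curve up to the bipartiteness threshold of DeCamillis and Gao, where the number of such edges has a Bessel limit law.
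\end{abstract}

\section{Introduction}

Forbidding triangles changes a sparse random graph very little, but it forces a dense one to be bipartite. We are interested in how the first behaviour turns into the second. Let $G_{n,p}$ be the binomial random graph on $[n]$, and let $G_{n,m}$ and $G_{n,d}$ be uniformly random among the graphs on $[n]$ that have $m$ edges and that are $d$-regular, respectively. Write $T_{n,m}$ and $T_{n,d}$ for the last two conditioned on being triangle-free. For a graph $G$, let $\df(G)$ be the least number of edges whose deletion makes $G$ bipartite, so that $0\le\df(G)\le e(G)/2$.

\begin{que}\label{q:main}
How large is $\df(T_{n,d})$, and how many $d$-regular triangle-free graphs on $[n]$ are there?
\end{que}

\subsection{The irregular setting}

{\L}uczak~\cite{Luczak} showed that asymptotically almost surely (a.a.s.)\ $\df(T_{n,m})=o(m)$ when $m\gg n^{3/2}$. Osthus, Pr\"omel, and Taraz~\cite{OPT} found the sharp threshold $\frac{\sqrt3}{4}n^{3/2}\sqrt{\log n}$ above which $T_{n,m}$ is bipartite. Jenssen, Perkins, and Potukuchi~\cite{JPP} described $T_{n,m}$ precisely for $m\ge\frac{13}{56}n^{3/2}\sqrt{\log n}$. In particular, they showed that $\df(T_{n,m})$ is asymptotically Poisson at the threshold.

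The bipartite structure first appears when $m$ has order $n^{3/2}$. Jenssen, Perkins, Potukuchi, and Simkin~\cite{JPPS} obtained the logarithmic asymptotics of the probability of being triangle-free in the lower part of this range, and showed that a phase transition occurs within it. Kwan and Pham~\cite{KP} recently developed a variational approach to such problems at the critical density. For the related lower tail of the triangle count in sparse $G_{n,p}$, Huang and Li~\cite{HL} proved that the conditioned graph changes discontinuously from a uniform to a two-block structure.

\subsection{The regular setting}

DeCamillis and Gao determined when $\df(T_{n,d})$ vanishes.

\begin{thm}\cite{DG}\label{thm:DG}
Let $n$ be even and fix $\eps>0$. A.a.s.\ $T_{n,d}$ is not bipartite if $2\le d\le(1-\eps)\frac{\sqrt3}{2}\sqrt{n\log n}$, and is bipartite if $(1+\eps)\frac{\sqrt3}{2}\sqrt{n\log n}\le d\le n/2$.
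\end{thm}

They also transferred {\L}uczak's theorem to regular graphs (Theorem~\ref{thm:rough} below). Below the threshold, their results place $\df(T_{n,d})$ between $1$ and $o(dn)$ if $d\gg\sqrt n$. They do not locate the degree at which a large cut appears.

\subsection{Our contribution}

We determine $\df(T_{n,d})$ on the whole range of growing degrees. Throughout the paper,
\[
m=\frac{dn}{2},\qquad p=\frac dn,\qquad s=\frac{d^2}{n},\qquad \lambda=me^{-2s}.
\]
For $0\le\theta\le1$, let
\[
J(\theta)=\frac{1+\theta}{2}\log(1+\theta)+\frac{1-\theta}{2}\log(1-\theta),\qquad
\varphi_s(\theta)=J(\theta)+\frac s3(1-\theta^3).
\]
Define
\[
s_*=\min_{0<\theta\le1}\frac{3J(\theta)}{\theta^3}\approx2.016,\qquad c_*=\sqrt{s_*}\approx1.420.
\]
For $s\ge s_*$, let $\theta_s$ be the largest solution of $\theta=\tanh(s\theta^2)$; numerically, $\theta_{s_*}\approx0.948$. Finally, let $I_0(\lambda)=\sum_{j\ge0}(\lambda/2)^{2j}/j!^2$ be the modified Bessel function.

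\begin{thm}\label{thm:main}
Assume that $n$ is even, $d\to\infty$ and $d\le n/2$. Fix $\eps>0$.
\begin{enumerate}
\item[(a)] If $d\le(c_*-\eps)\sqrt n$, then a.a.s.\ $\df(T_{n,d})=(1/2-o(1))m$.
\item[(b)] If $d\ge(c_*+\eps)\sqrt n$ and $\lambda\to\infty$, then a.a.s.
\[
\df(T_{n,d})=(1+o(1))\,\frac{1-\theta_s}{2}\,m .
\]
The right hand side is $(1+o(1))\lambda$ when $d\gg\sqrt n$.
\item[(c)] If $\lambda\to\lambda_0\in[0,\infty)$, then for every integer $j\ge0$,
\[
\P[\df(T_{n,d})=2j]\to\frac{(\lambda_0/2)^{2j}}{j!^2\,I_0(\lambda_0)}.
\]
\end{enumerate}
\end{thm}

Thus $T_{n,d}$ has a second sharp threshold, at $c_*\sqrt n$, where its maximum cut jumps from half of the edges to about $97.4\%$ of them. At this scale we also obtain the global structure and the number of graphs. The set $\mathcal M_s$ of minimizers of $\varphi_s$ is $\{0\}$, $\{0,\theta_s\}$ or $\{\theta_s\}$ according as $s<s_*$, $s=s_*$ or $s>s_*$ (Proposition~\ref{prop:scalar}). Let $W_\theta(x,y)$ equal $1-\theta$ if $x$ and $y$ lie in the same half of $[0,1]$, and $1+\theta$ otherwise. For a graph $G$, let $W_G$ be its adjacency matrix divided by $p$, viewed as a step function on $[0,1]^2$.

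\begin{thm}\label{thm:critical}
Suppose that $dn$ is even and $s\to s_0\in(0,\infty)$. Then
\[
\log\P[G_{n,d}\text{ is triangle-free}]=-(1+o(1))\,m\min_{0\le\theta\le1}\varphi_{s_0}(\theta).
\]
Moreover, for $G\sim T_{n,d}$, a.a.s.\ $W_G$ has cut distance $o(1)$ from $\{W_\theta:\theta\in\mathcal M_{s_0}\}$.
\end{thm}

For larger degrees the count is more precise, and it gives the scaling window in Theorem~\ref{thm:DG}.

\begin{cor}\label{cor:enum}
Let $n$ be even and $\sqrt n\ll d\le n/2$. The number of $d$-regular triangle-free graphs on $[n]$ is $I_0(\lambda)e^{o(1+\lambda)}$ times the number of $d$-regular bipartite graphs on $[n]$. In particular, if $4d^2/n=3\log n+\log\log n+x+o(1)$ for a fixed real $x$, then
\[
\P[T_{n,d}\text{ is bipartite}]\to 1\big/I_0\big(\tfrac{\sqrt3}{4}e^{-x/2}\big).
\]
\end{cor}

\subsection{Other related results}

Theorem~\ref{thm:critical} rests on the exact solution of an entropy minimization problem, which can be seen as a soft version of the entropic Mantel theorem of Chao and Yu~\cite{CY}. We solve it by reweighting vertices, in the spirit of Motzkin and Straus~\cite{MS}. Proposition~\ref{prop:pair} is a form of the mean-field calculation for the Widom--Rowlinson model~\cite{WR}. Our count of independent sets follows ideas of Kleitman and Winston~\cite{KW} and of Gerke, Kohayakawa, R\"odl, and Steger~\cite{GKRS}. For $d\gg\sqrt n$ we use McKay's switching method~\cite{McKay}. The idea of treating a bounded-degree subgraph of the defect graph separately from its high-degree vertices comes from~\cite{OPT}, and is also used in~\cite{BMSW,DG}. From~\cite{DG} we quote Theorem~\ref{thm:rough}, and Theorem~\ref{thm:DG} for $d>\sqrt{n\log n}$.

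\subsection{Open questions}

When $d\sim c_*\sqrt n$, Theorem~\ref{thm:critical} shows that $T_{n,d}$ a.a.s.\ has one of two structures, but it does not say which.

\begin{que}
Does the jump take place within $O(1)$ consecutive values of $d$? Can the number of $d$-regular triangle-free graphs be found up to a factor $1+o(1)$ for $d\ge c_*\sqrt n$?
\end{que}

\section{Preliminaries}

All asymptotics are as $n\to\infty$. For disjoint vertex sets $X,Y$, we write $e(X,Y)$ for the number of edges between them. We need the regular version of {\L}uczak's theorem and the sparse regularity lemma.

\begin{thm}\cite[Section~2]{DG}\label{thm:rough}
If $n$ is even, $s\to\infty$ and $d=o(n)$, then a.a.s.\ $\df(T_{n,d})=o(m)$.
\end{thm}

\begin{thm}\cite{Scott}\label{thm:reg}
For every $\delta>0$ there is $Q$ such that every $d$-regular graph on $n\ge Q$ vertices has a partition $V_0,\dots,V_q$ with $1/\delta\le q\le Q$, $|V_0|\le\delta n$ and $|V_1|=\dots=|V_q|=h$, in which all but $\delta q^2$ pairs $(V_i,V_j)$ with $1\le i<j\le q$ are $\delta$-regular. This means that the density between any $X\subseteq V_i$ and $Y\subseteq V_j$ of size at least $\delta h$ is within $\delta p$ of the density of the pair.
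\end{thm}

A \emph{kernel} is a symmetric integrable function $W:[0,1]^2\to[0,\infty)$. It is \emph{stochastic} if $\int W(x,y)\,dy=1$ for all $x$. Null sets are ignored throughout. Let
\[
\Ent(W)=\iint W\log W,\qquad t(W)=\iiint W(x,y)W(y,z)W(z,x),\qquad F_s=\Ent+\frac s3\,t.
\]
Then $F_s(W_\theta)=\varphi_s(\theta)$. The cut norm is $\|U\|_\square=\sup_{X,Y}|\int_{X\times Y}U|$. The cut distance between two kernels is the infimum of the cut norm of their difference over measure-preserving rearrangements of $[0,1]$. See~\cite{Lovasz} for these notions and for the weak regularity and counting lemmas. We write $W\wedge M=\min\{W,M\}$, and $W_{\mathcal P}$ for the block average of $W$ over a partition $\mathcal P$. For $M>1$,
\begin{equation}\label{eq:tail}
\iint_{W>M}W\le\frac{\Ent(W)+1}{\log M}.
\end{equation}

\begin{lem}\label{lem:compact}
Let $W_j$ be stochastic kernels with $\Ent(W_j)$ bounded, and let $M_j\to\infty$. Along a subsequence, $W_j$ converges in cut distance to a stochastic kernel $W$ with $\Ent(W)\le\liminf\Ent(W_j)$ and $t(W)\le\liminf t(W_j\wedge M_j)$.
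\end{lem}

\begin{proof}
By~\eqref{eq:tail} the sequence is uniformly integrable, and every uniformly integrable sequence of kernels has a subsequence converging in cut distance~\cite[Appendix~C]{BCCZ}. After rearranging, we may assume that $\|W_j-W\|_\square\to0$, and then $W$ is stochastic.

Fix $\eps>0$. Choose $M$ with $\|W_j-W_j\wedge M\|_1\le\eps$ for all $j$, and a finite partition $\mathcal P$ with $\|W-W_{\mathcal P}\|_1\le\eps$. The weak regularity and counting lemmas give refinements $\mathcal P_j$ of $\mathcal P$, with a bounded number of parts, such that $X_j=(W_j\wedge M)_{\mathcal P_j}$ has $t(X_j)\le t(W_j\wedge M)+\eps$. By Jensen's inequality, $Y_j=(W_j)_{\mathcal P_j}$ has $\Ent(Y_j)\le\Ent(W_j)$. As the number of parts is bounded, $\|Y_j-W_{\mathcal P_j}\|_1\to0$. Hence $X_j$ and $Y_j$ are within $3\eps+o(1)$ of $W$ in $L^1$. Let $\eps\to0$ and apply Fatou's lemma.
\end{proof}

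The next lemma follows from the lopsided local lemma for random matchings~\cite[Lemma~1 and Theorem~3]{LS}, on giving each event twice its probability as weight.

\begin{lem}\label{lem:LLL}
Take a uniformly random perfect matching of a complete graph or of a balanced complete bipartite graph. Consider events that each prescribe at most three of its edges, and whose probabilities sum to $\Lambda$. If the events involving any one point have total probability at most $1/100$, then with probability at least $e^{-4\Lambda}$ none occurs.
\end{lem}

Apply this to the loops and double edges of the configuration model~\cite{Wormald}. For $d\to\infty$ and $d=o(n)$, the number of $d$-regular graphs is then $e^{O(d^2)}(2m)!/(2^mm!\,d!^n)$. Consequently,
\begin{equation}\label{eq:regular}
\#\{d\text{-regular graphs on }[n]\}=(e/p)^me^{o(m)},\qquad \P[G_{n,p}\text{ is $d$-regular}]=e^{o(m)}.
\end{equation}

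\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:critical}}

We state five lemmas and deduce the theorems from them. The first three concern $d=\Theta(\sqrt n)$, where an error $e^{o(m)}$ in the count is harmless. For $d\gg\sqrt n$ the error must be $e^{o(1+\lambda)}$, and the last two lemmas achieve this by a direct comparison with regular bipartite graphs.

\subsection{Degrees of order $\sqrt n$}

\begin{lem}\label{lem:var}
For every $s>0$, the minimum of $F_s$ over stochastic kernels is $\min\varphi_s$. Up to rearrangement, it is attained exactly by the kernels $W_\theta$ with $\theta\in\mathcal M_s$.
\end{lem}

\begin{lem}\label{lem:upper}
Suppose $s\to s_0\in(0,\infty)$ and let $G\sim G_{n,d}$. Then $G$ is triangle-free with probability at most $\exp[-m\min\varphi_{s_0}+o(m)]$. For each $\eps>0$ there is $\gamma>0$ such that the probability that $G$ is triangle-free and $W_G$ has cut distance at least $\eps$ from $\{W_\theta:\theta\in\mathcal M_{s_0}\}$ is at most $\exp[-m(\min\varphi_{s_0}+\gamma)]$ for large $n$.
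\end{lem}

\begin{lem}\label{lem:lower}
Suppose $s\to s_0\in(0,\infty)$ and fix $\theta\in[0,1)$. Then $G_{n,d}$ is triangle-free with probability at least $\exp[-m\varphi_{s_0}(\theta)-o(m)]$.
\end{lem}

Lemma~\ref{lem:var} is proved in Section~\ref{sec:var}, and the other two in Section~\ref{sec:count}.

\subsection{Larger degrees}

Here we assume that
\begin{equation}\label{eq:assume}
n\text{ is even},\qquad s\to\infty,\qquad s\le\log n.
\end{equation}
A \emph{cut} is an unordered partition $\{A,B\}$ of $[n]$. Its \emph{defect graph} in $G$ is $G[A]\cup G[B]$. The cut is \emph{tame} for $G$ if its defect graph has maximum degree at most $D_1=d/s^3$. Let $Z_0$ be the number of $d$-regular bipartite graphs with a given bipartition into equal parts, and let $R_0=\frac12\binom{n}{n/2}Z_0$.

\begin{lem}\label{lem:tame}
Assume~\eqref{eq:assume}. Let $|A|=|B|=n/2$, and let $T$ be a triangle-free graph of maximum degree at most $D_1$ consisting of $j$ edges inside $A$ and $j$ edges inside $B$. Uniformly in $T$, the number of $d$-regular triangle-free graphs in which $\{A,B\}$ has defect graph $T$ is
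\[
Z_0\big((2+o(1))pe^{-2s}\big)^{2j},
\]
and all but a proportion $o(1)$ of them have no other tame cut.
\end{lem}

\begin{lem}\label{lem:sum}
Assume~\eqref{eq:assume}, let $\delta=\delta(n)\to0$, and fix $x\in(0,5/4]$. The sum of $x^{\df(G)}$ over all $d$-regular triangle-free graphs $G$ on $[n]$ with $\df(G)\le\delta m$ is at most $R_0\exp[x\lambda+o(1+\lambda)]$.
\end{lem}

These two lemmas are proved in Section~\ref{sec:few}.

\subsection{Completing the proofs}

Theorem~\ref{thm:critical} follows from Lemma~\ref{lem:upper} and from Lemma~\ref{lem:lower} with $\theta\in\mathcal M_{s_0}$.

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:enum}]
By passing to subsequences, we may assume that $s$ and $\lambda$ converge in $[0,\infty]$.

\emph{Case 1: $s\to0$.} In the configuration model the expected number of loops, double edges and triangles is $O(d^3)=o(m)$, and it is spread evenly over the $2m$ points. By Lemma~\ref{lem:LLL}, there are none with probability $e^{-o(m)}$. By Azuma's inequality~\cite[Theorem~2.19]{Wormald}, some cut is crossed by $(1/2+\eps)m$ edges with probability at most $2^ne^{-\Omega(\eps^2m)}$. Dividing gives (a).

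\emph{Case 2: $s\to s_0\in(0,\infty)$.} The maximum of $2\int_{X\times X^c}W_\theta$ over $X\subseteq[0,1]$ is $(1+\theta)/2$. So if $W_G$ has cut distance $o(1)$ from $W_\theta$, then $\df(G)/m=(1-\theta)/2+o(1)$. Now (a) and (b) follow from Theorem~\ref{thm:critical}.

\emph{Case 3: $s\to\infty$ and $\lambda\to\infty$.} Here~\eqref{eq:assume} holds, and $(1-\theta_s)m/2\sim\lambda$ by Proposition~\ref{prop:scalar}. By Lemma~\ref{lem:tame} with $j=0$, there are $(1+o(1))R_0$ regular bipartite graphs. Now let $j=\lfloor\lambda/2\rfloor$. Build $T$ one edge at a time, never using a vertex of degree $\lfloor D_1\rfloor$ or a pair at distance at most two. This excludes $O(jn/D_1+nD_1^2)=o(n^2)$ pairs at each step. Counting only graphs with a unique tame cut, Lemma~\ref{lem:tame} gives at least
\begin{equation}\label{eq:count2j}
(1-o(1))R_0\,\frac{((1-o(1))n^2/8)^{2j}}{j!^2}\big(2pe^{-2s}\big)^{2j}
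=(1-o(1))R_0\,\frac{((1-o(1))\lambda/2)^{2j}}{j!^2}
\end{equation}
regular triangle-free graphs, and this is $R_0e^{(1-o(1))\lambda}$.

By Theorem~\ref{thm:rough}, we may ignore graphs with $\df(G)>\delta m$, for some $\delta\to0$. Lemma~\ref{lem:sum} with $x=1$ then shows that the total number is $R_0e^{(1+o(1))\lambda}$. This is the corollary, as $\log I_0(\lambda)\sim\lambda$. Next take $x=1+\eps$ or $x=1-\eps$, with $\eps$ small. The graphs with $\df(G)\ge x\lambda$ in the first case, or $\df(G)\le x\lambda$ in the second, number at most $R_0\exp[(x-x\log x+o(1))\lambda]$. Since $x-x\log x<1$, part (b) follows.

\emph{Case 4: $\lambda\to\lambda_0<\infty$.} If $s>\log n$, then $\lambda_0=0$ and Theorem~\ref{thm:DG} applies. So assume~\eqref{eq:assume}. By Lemma~\ref{lem:sum} with $x=5/4$, there are $O((4/5)^K)R_0$ graphs with $K\le\df(G)\le\delta m$. It remains to count the graphs with a fixed value of $\df(G)$. If a cut has $k_A$ and $k_B$ defect edges in its two parts, then $d(|A|-|B|)=2(k_A-k_B)$. So a cut with a bounded number of defect edges is tame and has $|A|=|B|$ and $k_A=k_B$. It is a maximum cut if there is no other tame cut. By Lemma~\ref{lem:tame}, as in~\eqref{eq:count2j}, there are $(1+o(1))R_0(\lambda/2)^{2j}/j!^2$ graphs with $\df(G)=2j$. Summing over $j$ gives (c) and the corollary.
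\end{proof}

\section{The variational problem: proof of Lemma~\ref{lem:var}}\label{sec:var}

Fix $s>0$. By Lemma~\ref{lem:compact}, some stochastic kernel $W$ minimizes $F_s$. We also regard $W$ as an operator on $L^2[0,1]$. Write
\[
E=\Ent(W),\qquad f_x=W(x,\cdot),\qquad K(x,y)=\int f_xf_y,\qquad \tau(x)=\frac s2\int W(x,y)K(x,y)\,dy,
\]
and $\bar\tau=\int\tau=st(W)/2$. Let
\begin{equation}\label{eq:g}
g(s)=\min_{0\le\theta\le1}\big[2J(\theta)+s(1-\theta^2)\big]\le2\log2.
\end{equation}
Since $(1-\theta^3)/3\le(1-\theta^2)/2$, comparing $W$ with the kernels $W_\theta$ gives
\begin{equation}\label{eq:global}
3E+2\bar\tau=3F_s(W)\le\tfrac32g(s)\le g(s)+\log2\le3\log2.
\end{equation}

To perturb $W$, let $P$ be a symmetric probability density on $[0,1]^2$ with positive marginal $\pi$. Then $P(x,y)/(\pi(x)\pi(y))$ is stochastic with respect to $\pi(x)\,dx$, and a change of variable turns it into a stochastic kernel. Hence $P=W$ minimizes
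\begin{equation}\label{eq:L}
L(P)=\iint P(x,y)\log\frac{P(x,y)}{\pi(x)\pi(y)}+\frac s3\iiint\frac{P(x,y)P(y,z)P(z,x)}{\pi(x)\pi(y)\pi(z)}.
\end{equation}
The first variation of $L$ leads to a pointwise upper bound on $W$. This bound and the second variation then exclude positive eigenvalues of $W-1$.

\begin{claim}\label{clm:first}
$W$ is positive and bounded, $\tau$ is bounded, and
\begin{align}
\log W(x,y)&=E+\tau(x)+\tau(y)-sK(x,y),\label{eq:EL}\\
\tau(x)&=E+\int f_x\tau-\int f_x\log f_x.\label{eq:vertex}
\end{align}
\end{claim}

\begin{claim}\label{clm:sup}
Let $a=\log2+1/4$. There is a bounded function $\ell$ such that $\log W(x,y)\le\ell(x)+\ell(y)$, $2\ell\le E+a$ and $\int e^{2\ell}\le e^a$.
\end{claim}

\begin{claim}\label{clm:nsd}
The operator $U=W-1$ is negative semidefinite.
\end{claim}

We first finish the proof of the lemma. Let $\sigma=\|U\|_2$. If $\sigma=0$ then $W=W_0$, so assume $\sigma>0$. By Claim~\ref{clm:nsd} and the Schur product theorem, the pointwise cube of $-U$ is positive semidefinite. (Apply that theorem to block averages and pass to the limit.) Therefore
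\begin{equation}\label{eq:skew}
\iint U(x,y)^3\le0.
\end{equation}
As $U>-1$ and $\iint U=0$, we have $0<\iint(U+1)(U-1)^2\le1-\sigma^2$. So $\sigma<1$.

Let $\phi(u)=(1+u)\log(1+u)$, and let $Q$ be the cubic polynomial that has the same values and first derivatives as $\phi$ at $\pm\sigma$. Since $\phi^{(4)}>0$, we have $\phi\ge Q$ on $(-1,\infty)$, with equality only at $\pm\sigma$. Since $\phi'''<0$, the leading coefficient of $Q$ is negative. By~\eqref{eq:skew},
\[
E\ge\iint Q(U)\ge\frac{Q(\sigma)+Q(-\sigma)}2=J(\sigma),
\]
and equality forces $|U|=\sigma$. The eigenvalues $\nu_i$ of $U$ satisfy $\sum\nu_i^2=\sigma^2$. Hence $t(W)=1+\sum\nu_i^3\ge1-\sigma^3$, and equality forces $U$ to have rank one. Thus $F_s(W)\ge\varphi_s(\sigma)=F_s(W_\sigma)$. As $W$ is a minimizer, both equalities hold and $\sigma\in\mathcal M_s$. So $U(x,y)=-\sigma\chi(x)\chi(y)$ with $\chi=\pm1$ and $\int\chi=0$, which means that $W$ is a rearrangement of $W_\sigma$. \qed

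\begin{proof}[Proof of Claim~\ref{clm:first}]
Suppose that $N=\{W=0\}$ has positive measure. Let $P$ be proportional to $W+\eps1_N$. Then $\pi=1+O(\eps)$ uniformly, and $t(W+\eps)=t(W)+O(\eps)$. So $L(P)\le L(W)+|N|\eps\log\eps+O(\eps)$, a contradiction for small $\eps>0$.

Next let $P=W(1+\eps v)$, where $v$ is bounded and symmetric and $\iint Wv=0$. The derivative of $L(P)$ at $\eps=0$ is
\[
\iint W(x,y)v(x,y)\big[\log W(x,y)+sK(x,y)-\tau(x)-\tau(y)\big].
\]
It vanishes for all such $v$, so the bracket is constant. Integrating against $W$ shows that the constant is $E$, which is~\eqref{eq:EL}. Integrating~\eqref{eq:EL} over $y$ gives $E+\tau(x)+\bar\tau-s=\int\log f_x\le0$. Hence $0\le\tau\le s$, and $W$ is bounded. Integrating~\eqref{eq:EL} against $f_x$ gives~\eqref{eq:vertex}.
\end{proof}

\begin{proof}[Proof of Claim~\ref{clm:sup}]
Let $\Psi=\log\int e^\tau$, and let $R$ be the essential supremum of $\tau$. By Jensen's inequality, every probability density $\rho$ satisfies
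\begin{equation}\label{eq:gibbs}
\int\rho\tau-\int\rho\log\rho\le\Psi.
\end{equation}
In particular, $R\le E+\Psi$ by~\eqref{eq:vertex}. We first show that
\begin{equation}\label{eq:Psi}
\Psi\le\bar\tau+1/8.
\end{equation}
If $R\le1$, this is Hoeffding's lemma. Suppose $R>1$. Put $b(R)=R/(1-e^{-R})$ and $u=(R-\bar\tau)/b(R)\in[0,1)$. Bounding the exponential by its chord on $[0,R]$ gives $\Psi\le R+\log(1-u)$, and so $E\ge-\log(1-u)$. By~\eqref{eq:global}, it follows that $u\le1/2$ and $\bar\tau\le\frac32\log2+\frac32\log(1-u)$. Therefore
\[
\Psi-\bar\tau\le2(R-\bar\tau)-R+\bar\tau+\log(1-u)\le2ub(R)-R+\tfrac32\log2+\tfrac52\log(1-u).
\]
For fixed $u\le1/2$, the function $2ub(R)-R=2uR/(e^R-1)-(1-2u)R$ is decreasing. So we may replace $R$ by $1$, and obtain
\[
\Psi-\bar\tau\le0.04+3.164u+2.5\log(1-u).
\]
The right hand side is largest when $1-u=2.5/3.164$, where it is less than $0.116$. This proves~\eqref{eq:Psi}.

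Now fix $x,y$ and let $\rho=(f_x+f_y)/2$. Substitute~\eqref{eq:vertex} into~\eqref{eq:EL}, and then use Proposition~\ref{prop:pair} and~\eqref{eq:gibbs}:
\begin{align*}
\log W(x,y)&=3E+2\int\rho\tau-\int\big(f_x\log f_x+f_y\log f_y+sf_xf_y\big)\\
&\le3E-g(s)+2\int\rho\tau-\int\rho\log\rho\ \le\ 3E-g(s)+\Psi+\int\rho\tau.
\end{align*}
So we may take $2\ell(x)=3E-g(s)+\Psi+\int f_x\tau$. By~\eqref{eq:global} and~\eqref{eq:Psi}, $3E-g(s)+2\Psi\le a$. The two bounds on $\ell$ now follow from $\int f_x\tau\le R\le E+\Psi$ and from $\int\exp(\int f_x\tau)\,dx\le\int e^\tau=e^\Psi$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{clm:nsd}]
Suppose not. Then $W\eta=\nu\eta$ for some $\nu\in(0,1]$ and some $\eta$ with $\int\eta=0$ and $\int\eta^2=1$. As $W$ is bounded, so is $\eta$. For small $|\eps|$, consider
\[
P(x,y)=\frac{W(x,y)(1+\eps\eta(x))(1+\eps\eta(y))}{1+\nu\eps^2},\qquad\text{whose marginal is}\qquad
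\pi=\frac{(1+\eps\eta)(1+\eps\nu\eta)}{1+\nu\eps^2}.
\]
Let $X=\iint\eta(x)\eta(y)W\log W-\nu E$ and $Y=\int\tau\eta^2\ge0$. The first term of~\eqref{eq:L} equals
\[
\iint P\log W+\log(1+\nu\eps^2)-2\int\pi\log(1+\eps\nu\eta),
\]
in which the coefficient of $\eps^2$ is $X-\nu(1+\nu)$. In the second term of~\eqref{eq:L}, the integrand of $t(W)$ is multiplied at each of its three vertices by
\[
\frac{1+\eps\eta}{1+\eps\nu\eta}=1+\eps(1-\nu)\eta-\eps^2\nu(1-\nu)\eta^2+O(\eps^3).
\]
By~\eqref{eq:EL}, $s\iint\eta(x)\eta(y)W(x,y)K(x,y)=2\nu Y-X$. So the coefficient of $\eps^2$ in the second term is $(1-\nu)^2(2\nu Y-X)-2\nu(1-\nu)Y$. The sum of the two coefficients is
\[
\nu\big[(2-\nu)X-(1+\nu)-2\nu(1-\nu)Y\big].
\]
It is nonnegative by minimality, and hence $X\ge(1+\nu)/(2-\nu)$.

On the other hand, by Claim~\ref{clm:sup}, the function $W(x,y)[\log W(x,y)-\ell(x)-\ell(y)]$ lies between $-e^{\ell(x)+\ell(y)-1}$ and $0$. Writing $\eta_\pm$ for the positive and negative parts of $\eta$, we obtain
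\[
X\le\nu\int(2\ell-E)\eta^2+\frac2e\int\eta_+e^\ell\int\eta_-e^\ell
\le a\nu+\frac1{2e}\Big(\int|\eta|e^\ell\Big)^2\le a\nu+e^{-3/4}.
\]
Since $a<0.944$ and $e^{-3/4}<0.473$, the two bounds on $X$ imply
\[
0\ge1+\nu-(2-\nu)(0.944\nu+0.473)=0.944\nu^2-0.415\nu+0.054.
\]
This quadratic has negative discriminant, a contradiction.
\end{proof}

\section{The critical scale: proofs of Lemmas~\ref{lem:upper} and~\ref{lem:lower}}\label{sec:count}

Both proofs add the vertices class by class, using the fact that the neighbourhood of each new vertex must be independent. Recall that $pd=s=\Theta(1)$ and $d^3/6=sm/3$.

\subsection{Proof of Lemma~\ref{lem:upper}}

Let $M$ be a large constant and $\delta$ a much smaller positive one. Implicit constants in this subsection depend only on $M$ and $s_0$.

\begin{claim}\label{clm:indep}
Let $V_1,\dots,V_q\subseteq[n]$ be disjoint sets of size $h$ in a graph, and let $w_{ij}\in[0,M]$ satisfy
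\begin{equation}\label{eq:lowerreg}
e(X,Y)\ge p\big(w_{ij}|X||Y|-M\delta h^2\big)\qquad\text{for all }X\subseteq V_i,\ Y\subseteq V_j,\ i<j.
\end{equation}
Let $k_i\le Mph$ be nonnegative integers. Choose the sets $N_i\subseteq V_i$ independently, each uniformly among the sets of a given size at least $k_i$. Then $\bigcup N_i$ is independent with probability at most
\[
\exp\Big[-p\sum_{i<j}w_{ij}k_ik_j+O(\sqrt\delta\,d)\Big].
\]
\end{claim}

\begin{proof}
We may assume that $N_i$ contains $k_i$ independent uniform draws from $V_i$. Reveal these at most $Md$ draws in order of $i$. Let $A_j$ be the current set of vertices of $V_j$ with no neighbour among the draws from earlier classes. For $x\in V_i$ and $j>i$, put
\[
r_j(x)=\max\{0,\ pw_{ij}|A_j|-|N(x)\cap A_j|\}/h.
\]
By~\eqref{eq:lowerreg}, $\sum_{x\in V_i}r_j(x)\le M\delta ph$. Call $x$ \emph{exceptional} if $\sum_{j>i}r_j(x)>\sqrt\delta pq$. At each step, a proportion $O(\sqrt\delta)$ of $V_i$ is exceptional.

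Fix the set $\mathcal E$ of steps at which an exceptional vertex is drawn. A draw $x\in V_i$ turns $\alpha_j=|A_j|/h$ into at most $e^{-pw_{ij}}\alpha_j+r_j(x)$. Let $r_j$ be the sum of $r_j(x)$ over the steps outside $\mathcal E$, so that $\sum_jr_j=O(\sqrt\delta q)$. Since $p\sum_iw_{ij}k_i=O(1)$, when $V_j$ is reached we have
\[
\alpha_j\le\beta_j:=\exp\Big[-p\sum_{i<j}w_{ij}k_i+Mp|\mathcal E|+Cr_j\Big]
\]
for a constant $C$, and $\beta_j=\Omega(1)$. If $\bigcup N_i$ is to be independent, then the proportion of permitted outcomes of a draw from $V_j$ is at most $\beta_j$ at a step outside $\mathcal E$, and $O(\sqrt\delta)\beta_j$ at a step in $\mathcal E$. Along every permitted sequence of draws, the product of these proportions is at most
\[
O(\sqrt\delta)^{|\mathcal E|}\prod_j\beta_j^{k_j}\le O(\sqrt\delta)^{|\mathcal E|}\exp\Big[-p\sum_{i<j}w_{ij}k_ik_j+O(\sqrt\delta\,d)\Big].
\]
So this bounds the probability that all draws are permitted. Summing over $\mathcal E$ costs a factor $(1+O(\sqrt\delta))^{Md}$.
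\end{proof}

Apply Theorem~\ref{thm:reg} to a $d$-regular triangle-free graph $G$. Let $W$ be the block average of $W_G$ over $V_0,\dots,V_q$, which is a stochastic kernel. Let $w=(w_{ij})$ equal $W\wedge M$ on the $\delta$-regular pairs and $0$ elsewhere. Then~\eqref{eq:lowerreg} holds. The remaining blocks have measure $O(\delta)$, so, using~\eqref{eq:tail},
\begin{equation}\label{eq:approx}
t(w)\ge t(W\wedge M)-O(\delta),\qquad \|W_G-W\|_\square\le O(\delta)+\frac{2(\Ent(W)+1)}{\log M}.
\end{equation}
The \emph{type} of $G$ consists of the partition, the set of $\delta$-regular pairs, the number of edges inside each class, and the numbers $|N(v)\cap V_i|$ for $v\in V_l$ and $i<l$. There are $n^{O(Qn)}=e^{o(m)}$ types, and the type determines $W$ and $w$.

Fix a type that occurs. By the Chernoff bound, applied in each block, $G_{n,p}$ has the prescribed numbers with probability at most $\exp[-m\Ent(W)+o(m)]$. Conditional on these numbers, the sets $N(v)\cap V_i$ with $v\in V_l$ and $i<l$ are independent and uniform. Reveal them in order of $l$, stopping if~\eqref{eq:lowerreg} fails. For each $v\in V_l$, apply Claim~\ref{clm:indep} to $V_1,\dots,V_{l-1}$ with
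\[
k_i(v)=\min\{|N(v)\cap V_i|,\ \lfloor pw_{il}h\rfloor\}.
\]
By~\eqref{eq:lowerreg}, $\sum_{v\in V_l}(pw_{il}h-k_i(v))=O(\delta ph^2)$. Hence
\[
\sum_l\sum_{v\in V_l}p\sum_{i<j<l}w_{ij}k_i(v)k_j(v)\ge\frac{d^3}6\big(t(w)-O(\delta)\big).
\]
By~\eqref{eq:regular} and~\eqref{eq:approx}, $G_{n,d}$ is triangle-free and of this type with probability at most
\begin{equation}\label{eq:type}
\exp\Big[-m\Big(\Ent(W)+\frac{s_0}3t(W\wedge M)-O(\sqrt\delta)\Big)\Big].
\end{equation}

Fix $\eps>0$. By Lemmas~\ref{lem:compact} and~\ref{lem:var}, there is $\gamma\in(0,0.1)$ such that the following holds for all large $M$. Every stochastic kernel $W$ satisfies $\Ent(W)+\frac{s_0}3t(W\wedge M)\ge\min\varphi_{s_0}-\eps$, and if this quantity is less than $\min\varphi_{s_0}+2\gamma$, then $W$ is within cut distance $\eps/2$ of some $W_\theta$ with $\theta\in\mathcal M_{s_0}$. In the latter case $\Ent(W)\le1$, so~\eqref{eq:approx} gives $\|W_G-W\|_\square<\eps/2$ if $M$ is large and $\delta$ is small. Summing~\eqref{eq:type} over the types proves both assertions. \qed

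\subsection{Proof of Lemma~\ref{lem:lower}}

Give a graph or an edge set with $k$ edges the \emph{weight} $(p/e)^k$. By~\eqref{eq:regular}, we must bound from below the total weight of the $d$-regular triangle-free graphs. Fix a large even integer $q$. Take disjoint sets $V_1,\dots,V_q$ of size $h=\lfloor n/(q+1)\rfloor$, let $V$ be their union, and reserve $Z=[n]\setminus V$ for correcting the degrees. Put $w_{ii}=0$ and
\[
w_{ij}=\frac{q+1}{q-1+\theta}\big(1-(-1)^{i+j}\theta\big)\quad\text{for }i\ne j,\qquad\text{so that}\quad\sum_jw_{ij}=q+1.
\]
A graph on $V_1\cup\dots\cup V_l$ is \emph{$\delta$-uniform} if each $V_i$ is independent and $|e(X,Y)-pw_{ij}|X||Y||\le\delta ph^2$ for all $X\subseteq V_i$ and $Y\subseteq V_j$ with $i<j\le l$.

\begin{claim}\label{clm:build}
For each $l\le q$ there is $\delta_l=o(1)$ such that the $\delta_l$-uniform triangle-free graphs on $V_1\cup\dots\cup V_l$ have total weight at least
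\[
\exp\Big[-ph^2\sum_{i<j\le l}w_{ij}\log w_{ij}-p^3h^3\sum_{i<j<k\le l}w_{ij}w_{jk}w_{ik}-o(m)\Big].
\]
\end{claim}

\begin{proof}
The case $l=1$ is trivial. Fix a $\delta$-uniform triangle-free graph on $V_1\cup\dots\cup V_{l-1}$, where $\delta=\delta_{l-1}$. Call $x\in V_i$ \emph{typical} for $Y\subseteq V_j$ if $|N(x)\cap Y|$ is within $\sqrt\delta ph$ of $pw_{ij}|Y|$. For each $Y$, all but $2\sqrt\delta h$ vertices of $V_i$ are typical.

Each $v\in V_l$ independently chooses its neighbours as follows. For $i=1,\dots,l-1$, it picks $k_i=\lfloor pw_{il}h\rfloor$ vertices of $V_i$, one at a time. Let $A_j$ be the current set of vertices of $V_j$ adjacent to no picked vertex. Each pick from $V_i$ is uniform among the unpicked vertices of $A_i$ that are typical for $A_j$ for all $i<j<l$. The picked set is independent, so no triangle is created.

When $V_j$ is reached, $|A_j|=(\alpha_j+o(1))h$, where $\alpha_j=\exp(-p\sum_{i<j}w_{ij}k_i)=\Omega(1)$. So every pick from $V_j$ has $(\alpha_j+o(1))h$ options, and every possible neighbourhood of $v$ has probability at most
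\begin{equation}\label{eq:atom}
e^{o(d)}\prod_{j<l}\frac{k_j!}{(\alpha_jh)^{k_j}}=e^{o(d)}\prod_{j<l}\Big(\frac pe\cdot\frac{w_{jl}}{\alpha_j}\Big)^{k_j}.
\end{equation}

Fix $Y\subseteq V_j$. Each pick from an earlier class is typical for $A_j\cap Y$ with conditional probability $1-o(1)$, and it always removes $O(d)$ vertices from $A_j$. So with probability $1-o(1)$ we have $|A_j\cap Y|=\alpha_j|Y|+o(n)$ when $V_j$ is reached. Then each pick from $V_j$ lies in $Y$ with conditional probability $|Y|/h+o(1)$. Hence there is $\xi=o(1)$, independent of $Y$ and of the fixed graph, such that $|N(v)\cap Y|$ is within $\xi d$ of $pw_{jl}|Y|$ with probability at least $1-\xi$. If $\zeta\to0$ slowly enough, this fails for more than $\zeta n$ vertices $v$ with probability at most $2^n\xi^{\zeta n}\le4^{-n}$. By a union bound over $Y$, the extended graph is $o(1)$-uniform with probability at least $1/2$. By~\eqref{eq:atom}, the sets of new edges for which this happens have total weight at least $e^{-o(m)}\prod_{j<l}(\alpha_j/w_{jl})^{k_jh}$. This completes the induction.
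\end{proof}

For $l=q$, the bound in the claim is $\exp[-m(\varphi_{s_0}(\theta)+O(1/q))]$. Each of these graphs satisfies $\sum_{v\in V}|\deg(v)-d|=o(m)$. We make it regular in three steps.

\begin{enumerate}
\item (trimming) Delete $o(m)$ edges so that all degrees are at most $d$. Call $v$ \emph{heavy} if now $d-\deg(v)>\gamma d$, where $\gamma\to0$ so slowly that there are $o(n)$ heavy vertices. Delete the $o(m)$ edges between heavy vertices. Then delete a matching of fewer than $d$ edges, so that the number of edges is congruent to $m$ modulo $d$. The total deficit $D=\sum_{v\in V}(d-\deg(v))$ is $o(m)$, and $D\equiv d|Z|\pmod{2d}$. So we can split $Z$ into $Z_1$ and $Z_2$ with $|Z_1|-|Z_2|=D/d$.

\item (saturating $V$) Split $Z_1$ into two nearly equal halves. Add $D$ edges, one at a time, joining heavy vertices to the first half and the other vertices of $V$ to the second, until every vertex of $V$ has degree $d$. Never create a double edge, a triangle or a degree above $d$. The heavy vertices are independent, and the others receive at most $\gamma d+1$ edges each. So at most $d+d(\gamma d+1)+D/d=o(n)$ vertices of $Z_1$ are excluded at any step.

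\item (degree completion) Add a bipartite graph between $Z_1$ and $Z_2$, with $b=d|Z_2|=d|Z_1|-D$ edges, that makes all degrees equal to $d$. It creates no triangle, because $Z_1$ is independent and contains all neighbours of $Z_2$.
\end{enumerate}

The edge sets of size $o(m)$ have total weight $e^{o(m)}$. So the distinct graphs produced by step~1 retain an $e^{-o(m)}$ share of the weight. Step~2 can produce at least $(|Z|/5d)^D$ different edge sets, whose total weight is $e^{-o(m)}$. By Lemma~\ref{lem:LLL}, applied to double edges in the bipartite configuration model, step~3 has at least $b!\,d^{-2b}e^{-O(d^2)}$ outcomes. As $b\sim m/(q+1)$, their total weight is at least $\exp[-O(m(\log q)/q)]$. Letting $q\to\infty$ proves the lemma. \qed

\section{Few defects: proofs of Lemmas~\ref{lem:tame} and~\ref{lem:sum}}\label{sec:few}

Assume~\eqref{eq:assume} throughout this section.

\subsection{Switching}

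Fix a cut $\{A,B\}$. A \emph{cherry} is a two-edge path with both edges in $A\times B$, and its \emph{base} is the pair of its ends. Let $\mathbf a=(a_v)$ be an integer sequence with $0\le a_v\le d$ whose sum over each of $A$ and $B$ is $b$. Let $Z(\mathbf a)$ be the number of subgraphs of $A\times B$ with degree sequence $\mathbf a$.

\begin{lem}\label{lem:switch}
Let $b\ge m/2$ and $p\le\eps\le\eps_0$, where $\eps_0$ is a small absolute constant. Let $X\subseteq A\times B$ have maximum degree at most $\eps n$, and let $\mathcal C$ be a set of cherries whose bases form a graph of maximum degree at most $\eps n/d$. Let $H$ be uniform among the subgraphs of $A\times B$ with degree sequence $\mathbf a$ that contain no member of $X$ or $\mathcal C$, assuming that there is one. Then
\[
\P[uv\in H]=(1+O(\eps))\frac{a_ua_v}{b}\qquad\text{for every }uv\in(A\times B)\setminus X.
\]
\end{lem}

\begin{proof}
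Call a pair \emph{blocked} if it lies in $H\cup X$ or forms a member of $\mathcal C$ with an edge of $H$. Each vertex lies in at most $d+\eps n+2d\cdot\eps n/d\le4\eps n$ blocked pairs. We count the switchings within our probability space that replace disjoint edges $uv,xy,zw$ by $uy,xw,zv$, where $u,x,z\in A$. In either direction, a switching is valid if the three new pairs are not blocked: they are then disjoint, so no two of them form a cherry.

A graph containing $uv$ therefore admits $(1-O(\eps))b^2$ switchings. A graph without $uv$ admits at most $a_ua_vb$ reverse switchings, and at least $(1-O(\eps))a_ua_vb$ if $uv$ is not blocked. This gives the upper bound, and shows that
\[
\P[uv\in H]\ge(1-O(\eps))\frac{a_ua_v}b\,\P[uv\text{ is not blocked}].
\]
By the upper bound, $uv$ is blocked with probability at most $(1+2\eps n/d)\,O(p)=O(\eps)$.
\end{proof}

We record three consequences. First, conditional on $F\subseteq H$, the graph $H\setminus F$ has a distribution of the same kind. The degrees are reduced by those of $F$, and the pairs blocked by $F$ are added to $X$, which replaces $\eps$ by $4\eps$. In particular, if $b=m-o(m)$ and $\eps$ is small, then
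\begin{equation}\label{eq:spread}
\P[F'\subseteq H\mid F\subseteq H]\le\big((2+O(\eps)+o(1))p\big)^{|F'|}
\end{equation}
for disjoint edge sets $F,F'$ of size $o(m)$.

Second, let $X=\emptyset$ and $b=m-o(m)$. A cherry $uxv$ outside $\mathcal C$ appears with probability $(1+O(\eps))a_ua_va_x(a_x-1)/b^2$. Let $uv$ be a pair inside $A$ that is not yet a base, and suppose that the degree bound on the bases still holds after adding it. Forbidding the cherries with base $uv$ one at a time gives
\begin{equation}\label{eq:base}
\P[H\text{ has no cherry with base }uv]=\exp\Big[-(1+O(\eps))\frac{a_ua_v}{b^2}\sum_{x\in B}a_x(a_x-1)\Big].
\end{equation}
The same holds with $A$ and $B$ exchanged.

Third, we can compare different degree sequences.

\begin{claim}\label{clm:ratio}
Let $T$ consist of $k=o(m)$ edges inside $A$ and $B$, and suppose that $a_v=d-d_T(v)$ has equal sums over $A$ and $B$. If $|A|=n/2+z$ with $z\ge0$, then $zd\le k$ and $Z(\mathbf a)\le Z_0((2+o(1))p)^k$. If $T$ has maximum degree $o(d)$, then $Z(\mathbf a)=Z_0((2+o(1))p)^k$.
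\end{claim}

\begin{proof}
The sum over $B$ is $m-k\le d|B|$, so $zd\le k$. For any sequence $\mathbf c$ with sum $b$ on each side, let $\sigma(\mathbf c)=Z(\mathbf c)\prod_vc_v!/b!$. Let $\mathbf c'$ be obtained by lowering $c_u$ and $c_v$ by one, where $u\in A$ and $v\in B$. The graphs with degrees $\mathbf c$ containing $uv$ correspond to the graphs with degrees $\mathbf c'$ avoiding $uv$. So Lemma~\ref{lem:switch} with $X=\mathcal C=\emptyset$ gives $\sigma(\mathbf c')=(1+O(p))\sigma(\mathbf c)$, provided that all degrees are at most $d$ and $b>m/2+1$.

In at most $k$ such steps we can reduce the degrees of $z$ vertices of $A$ to zero. Move these vertices to $B$, and raise all degrees to $d$ in at most $2k$ reverse steps. Thus
\[
Z(\mathbf a)=e^{O(pk)}Z_0\,\frac{(m-k)!}{m!}\prod_v\frac{d!}{a_v!}.
\]
The product lies between $(d-\Delta(T))^{2k}$ and $d^{2k}$, and $d^2/m=2p$.
\end{proof}

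\subsection{Proof of Lemma~\ref{lem:tame}}

Let $a_v=d-d_T(v)$. We are counting the graphs $H\subseteq A\times B$ with degrees $\mathbf a$ that have no cherry whose base is an edge of $T$. Here $a_v=(1-O(s^{-3}))d$, and we may take $\eps=s^{-2}$. So the right hand side of~\eqref{eq:base} is $e^{-2s+o(1)}$ for each edge of $T$ in turn. Together with Claim~\ref{clm:ratio}, this gives the count.

Let $H$ be uniform among these graphs, and suppose that $\{A',B'\}$ is another tame cut of $H\cup T$. Name its parts so that $Y=A\triangle A'$ satisfies $1\le|Y|\le n/2$. An edge that crosses both cuts has both ends or no end in $Y$. Hence $H[Y]$ has at least $(d-2D_1)|Y|/2$ edges. Let $i=\lceil\sqrt d\rceil|Y|$. By~\eqref{eq:spread} and Markov's inequality for the number of $i$-sets of edges of $H[Y]$, this has probability at most
\[
\Big(\frac{(|Y|^2/4)\,(2+o(1))p}{(1-o(1))\,d|Y|/2}\Big)^i\le(2/3)^i
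\]
for a given $Y$. The sum over all $Y$ is $o(1)$. \qed

\subsection{Proof of Lemma~\ref{lem:sum}}

We may assume that $\delta\ge1/\log n$. Choose a maximum cut $\{A,B\}$ of each graph, with $|A|=n/2+z$ and $z\ge0$. Its defect graph $T$ has $k=\df(G)\le\delta m$ edges and maximum degree at most $d/2$. Fix the cut and $T$. Let $H\subseteq A\times B$ be uniform with degrees $a_v=d-d_T(v)\ge d/2$, and let $P_T$ be the probability that $H\cup T$ is triangle-free. By Claim~\ref{clm:ratio}, this cut and this $T$ contribute at most
\begin{equation}\label{eq:contribution}
Z_0\big((2+o(1))xp\big)^kP_T,\qquad\text{where }(2+o(1))xp\le3p.
\end{equation}

Fix a small absolute constant $\eps>0$, and let $D_2=\lfloor\eps n/d\rfloor$ and $D_3=\lceil1000n/d\rceil$. Both have order $d/s$. We decompose $T$ as follows.
\begin{enumerate}
\item Let $S_1$ be the set of vertices with degree more than $D_1$ in $T$. Let $T'$ consist of the edges of $T$ that meet $S_1$, and let $U_1=T\setminus T'$.
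\item Let $U_2$ be a maximal subgraph of $T'$ with maximum degree at most $D_2$. Let $S$ be the set of vertices with degree $D_2$ in $U_2$. Every edge of $T'\setminus U_2$ meets $S$.
\item Consider the vertices $v\in S$ in order. Call a vertex \emph{available} if it lies outside $S$ and has so far been selected fewer than $D_2$ times. If $v$ has at least $D_3$ available neighbours in $T'$, select a set $N'(v)$ of $D_3$ of them and put $v$ in $S'$. Let $S_2$ be the set of vertices that are unavailable at the end.
\end{enumerate}
All choices are made by a fixed rule that depends only on $T'$. Write $u_i=|U_i|$. Then $|S|\le2u_2/D_2$, and $|S_2|\le(1+D_3/D_2)|S|=O(su_2/d)$.

\begin{claim}\label{clm:prob}
We always have $P_T\le e^{-s(u_1+u_2)/3}$. If $u_1+u_2\le\sqrt\delta m/s$, then
\[
P_T\le\exp\big[-2su_1-su_2/3-4d|S'|+o(k)\big].
\]
\end{claim}

\begin{claim}\label{clm:weight}
The sum of $(3p)^{|T'|}\exp[-su_2/3-4d|S'|]$ over all nonempty $T'$ with $u_2\le\sqrt\delta m/s$ is $o(1)$.
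\end{claim}

By the first part of Claim~\ref{clm:prob}, the terms~\eqref{eq:contribution} with $u_1+u_2>\sqrt\delta m/s$ sum to at most
\[
2^nZ_0\,e^{-\sqrt\delta m/3}\sum_{k\le\delta m}\binom{n^2}{k}(3p)^k\le Z_0\exp\big[-\sqrt\delta m/3+O(\delta\log(1/\delta)m)\big]=o(R_0).
\]
Multiply each remaining term by $\exp[(k-zd)/\sqrt d]$, which is at least $1$ and equals $e^{o(k)}e^{-z\sqrt d}$. Then sum separately over $T'$ and $U_1$. There are $(1+o(1))n^2/4$ pairs inside $A$ and $B$, so by the two claims a given cut contributes at most
\[
(1+o(1))Z_0e^{-z\sqrt d}\big(1+(2+o(1))xpe^{-2s}\big)^{(1+o(1))n^2/4}\le Z_0e^{-z\sqrt d}\exp[x\lambda+o(1+\lambda)].
\]
There are $\frac12\binom n{n/2}$ cuts with $z=0$, and at most $\binom n{n/2}$ for each $z\ge1$. The lemma follows. \qed

\begin{proof}[Proof of Claim~\ref{clm:prob}]
Here $b=m-k$. By the Cauchy--Schwarz inequality, $b^{-2}\sum a_y(a_y-1)\ge1/|A|-1/b$, whether $y$ runs over $A$ or over $B$. Apply~\eqref{eq:base} to the edges of $U_1$, with $s^{-2}$ in place of $\eps$. Each gives a factor at most $\exp[-d^2/|A|+o(1)]$. Then apply it to the edges of $U_2$, with $2\eps$ in place of $\eps$. As all $a_v\ge d/2$ and $d^2/|A|\sim2s$, each of these gives a factor at most $e^{-s/3}$. This proves the first assertion.

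Now suppose that $u_1+u_2\le\sqrt\delta m/s$. Then $|S|=o(n)$. Since $zd\le k$, we also have
\[
u_1d^2/|A|\ge2su_1(1-k/m)\ge2su_1-2\sqrt\delta k.
\]
Condition on $H$ having no cherry with base in $U_1\cup U_2$. It remains to show that, if $S'\ne\emptyset$, the conditional probability that $H\cup T$ is triangle-free is at most $e^{-4d|S'|}$.

The rest of the argument is symmetric in $A$ and $B$, so assume that $r=|S'\cap A|\ge|S'|/2$. Reveal $N_H(v)$ for each $v\in S'\cap A$ in turn, and build a set $X\subseteq A\times B$, initially empty. At the turn of $v$, call $y\in B$ \emph{bad} if it has degree at least $\eps n/2$ in $X$, or is joined in $X$ to at least half of $N'(v)$. For each $y\in N_H(v)$ that is not bad, add $N'(v)\times\{y\}$ to $X$. If $H\cup T$ is triangle-free, then $H$ avoids $X$.

The degrees in $X$ are at most $D_2d\le\eps n$ on $A$, and at most $\eps n/2+D_3\le\eps n$ on $B$. Also $|X|=O(rn)$. Hence there are at most $O(r/\eps)+2\eps n\le3\eps n$ bad vertices at each turn. By~\eqref{eq:spread}, given the earlier turns, $v$ has at least $d/4$ bad neighbours with probability at most $(100\eps)^{d/4}$. Otherwise it adds at least $(d/4)(D_3/2)\ge125n$ new pairs to $X$. So, except with probability $2^r(100\eps)^{dr/8}$, we finish with $|X|\ge62rn$.

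Discard from $X$ the pairs blocked by the revealed edges. There are at most $rd\cdot2(D_1+D_2)\le4\eps rn$ of them. Also discard the pairs at vertices of $B$ that have at least $d/4$ revealed edges. There are at most $4r$ such vertices, and hence at most $4\eps rn$ such pairs. At least $60rn$ pairs remain, and their ends in $A$ and $B$ have at least $d/2$ and $d/4$ unrevealed edges, respectively. By Lemma~\ref{lem:switch}, each of these pairs lies in $H$ with probability at least $p/5$, given that the earlier ones do not. So the conditional probability in question is at most
\[
2^r(100\eps)^{dr/8}+e^{-12dr}\le e^{-8dr}\le e^{-4d|S'|},
\]
provided that $\eps$ is small enough.
\end{proof}

\begin{proof}[Proof of Claim~\ref{clm:weight}]
If $T'$ is nonempty, then $u_2\ge D_1$. Fix $u_2=u$. Then $|T'|\le u+d|S|=O(su)$, and so $|S_1|\le2|T'|/D_1=O(s^4u/d)$. Also $|S_2|=O(su/d)=o(n)$. Thus there are $e^{o(u)}$ choices for the sets $S_1,S,S',S_2$. Fix them, and give each edge the weight $3p$. Every edge of $T'$ is covered by one of the following four cases.
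\begin{itemize}
\item The graph $U_2$ has $u$ edges, all meeting $S_1$. Its choices have total weight at most $\binom{n|S_1|}{u}(3p)^u\le(O(s^4))^u=e^{o(su)}$.
\item The choices for the edges inside $S_2$ have total weight at most $e^{3p|S_2|^2}=e^{o(su)}$.
\item A vertex of $S\setminus S'$ has fewer than $D_3=o(d)$ neighbours outside $S_2$. The choices for them have total weight at most $\sum_{i<D_3}\binom ni(3p)^i=e^{o(d)}$ per vertex, and hence $e^{o(su)}$ in all.
\item The choices for the edges at $S'$ have total weight at most $e^{3d|S'|}$.
\end{itemize}
So the sum in the claim is at most $\sum_{u\ge D_1}e^{-su/3+o(su)}=o(1)$.
\end{proof}

\appendix
\section{Appendix}

We collect here the two facts about $J$ that were used above. Note that $J'=\artanh$.

\begin{prop}\label{prop:scalar}
The set $\mathcal M_s$ is $\{0\}$ for $s<s_*$, is $\{0,\theta_s\}$ for $s=s_*$, and is $\{\theta_s\}$ for $s>s_*$. The function $\theta_s$ is continuous, and $(1-\theta_s)/2\sim e^{-2s}$ as $s\to\infty$.
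\end{prop}

\begin{proof}
We have $\varphi_s'(\theta)=\theta^2(\theta^{-2}\artanh\theta-s)$. The function $\theta^{-2}\artanh\theta=\theta^{-1}+\theta/3+\theta^3/5+\cdots$ is strictly convex on $(0,1)$ and tends to infinity at both ends. So the only possible positive local minimizer of $\varphi_s$ is the larger root $\theta_s$, which is continuous in $s$ and tends to $1$. The first assertion now follows from $\varphi_s(\theta)-\varphi_s(0)=J(\theta)-s\theta^3/3$ and the definition of $s_*$. Finally, $(1-\theta_s)/(1+\theta_s)=e^{-2s\theta_s^2}$. This shows that $s(1-\theta_s^2)\to0$, and the last assertion follows.
\end{proof}

\begin{prop}\label{prop:pair}
Let $f_1,f_2$ be bounded probability densities on $[0,1]$, let $\rho=(f_1+f_2)/2$, and let $g$ be as in~\eqref{eq:g}. For all $s>0$,
\[
\int\big(f_1\log f_1+f_2\log f_2+sf_1f_2\big)\ge g(s)+\int\rho\log\rho.
\]
\end{prop}

\begin{proof}
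At each point, write the values of $f_1$ and $f_2$ as $\rho(1\pm\theta)$. The integrand on the left is
\[
2\rho\log\rho+\rho\big[2J(\theta)+s\rho(1-\theta^2)\big]\ge\rho\log\rho+\big[\rho\log\rho+\rho g(s\rho)\big].
\]
By Jensen's inequality, it suffices to show that the last bracket is convex in $\rho$. Equivalently, we show that $\Gamma(y)=y\log y+yg(y)$ is convex.

For $y\le1$ we have $g(y)=y$, since $2J(\theta)\ge\theta^2$. So $\Gamma'(y)=1+\log y+2y$ is increasing there. For $y>1$, write $y=x\coth x$ with $x>0$; this is an increasing change of variable. The minimum in~\eqref{eq:g} is attained at $\theta=\tanh x$, where $J(\theta)=x\tanh x-\log\cosh x$, and $g'(y)=1-\theta^2$. Hence
\[
\Gamma'(y)=1+\log y+2y-2\log\cosh x.
\]
This agrees with the previous formula at $y=1$. Its derivative with respect to $x$ is
\[
\frac{x}{\sinh^2x}\Big[\Big(\frac{\sinh x}x\Big)^2+\frac{\tanh x}x-2\Big].
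\]
By the inequality of arithmetic and geometric means, the bracket is nonnegative if $\sinh^3x\ge x^3\cosh x$. This classical inequality holds term by term in the power series, since $(3^{2j+1}-3)/4\ge(2j+1)(2j)(2j-1)$ for all $j\ge1$.
\end{proof}

\end{document}
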